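\documentclass[aps,prd,twocolumn,nofootinbib,amsmath,amssymb]{revtex4}

\newcommand{\SU}{\text{SU}}
\newcommand{\U}{\text{U}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\p}{\partial}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Confined Monopoles and Massless Pions in Dense QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the massless pions of color-flavor locked quark matter change the mass of the monopoles confined on a non-Abelian vortex at leading exponential order. From the mean-field quark Hamiltonian at zero temperature, we find that the vortex carries a flavor-octet axial current, which couples its $\CP$ orientation linearly to the bulk pions. We solve the resulting renormalization group equations without a $1/N_c$ expansion. The known exponent of the monopole mass $M$ is multiplied by $1-2\lambda/3$, and the classical world-sheet velocity $v$ by $1-\lambda$, where $\lambda$ stays finite at infinite density. Under stated conditions on the vortex profile we obtain $0<\lambda<1/(6v)$, and we estimate $\lambda\simeq0.085$. For $\lambda<1$ the pions decouple at the scale $M$, so the monopole mesons survive in the chiral limit as narrow resonances. Small degenerate quark masses give $M\propto m_\pi^{-2\lambda}$.
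\end{abstract}

\maketitle

\section{Introduction}
Magnetic monopoles are central to the dual superconductor picture of confinement \cite{Nambu}, but there are few regimes of quantum chromodynamics (QCD) in which they can be studied at weak coupling. One is the color-flavor locked (CFL) phase \cite{ARW} at large quark chemical potential $\mu$. Its minimal vortices \cite{BDM} carry a color magnetic flux, whose orientation takes values in $\CP$ \cite{NNM}. The orientation obeys a world-sheet sigma model whose time and space derivative terms have coefficients $C_0,C_3\sim\mu^2/\Delta^2$, with $\Delta$ the superconducting gap \cite{ENN,CN}.

Eto, Nitta, and Yamamoto \cite{ENY}, and independently Gorsky, Shifman, and Yung \cite{GSY}, identified the quantum kinks of this model with confined monopoles. The kinks form mesons with the mass scale
\begin{equation}
M_0\sim\Delta\exp\Big(-\frac{2\pi}{3}\sqrt{C_0C_3}\Big).
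\label{eq:M0}
\end{equation}
Both works start from the Ginzburg-Landau (GL) Lagrangian and treat the world sheet as an isolated system. This remains the standard description \cite{review,Nitta26}.

It leaves two questions open. First, the GL theory holds near the critical temperature, whereas the scale $M_0$ can be resolved only at $T\ll M_0$. The extension to $T=0$ is listed as a problem in \cite{ENY}. Second, in massless QCD the world sheet is not isolated, because the bulk contains eight massless pions with the same flavor quantum numbers as the orientation. Their interaction with the vortex was raised in \cite{ENN} and is discussed in \cite{review}. Reference \cite{GSY} requires the pions to be much heavier than the world-sheet scale and defers a detailed study. To our knowledge, their effect on the monopoles has not been determined.

In this paper, we address both questions. We find one marginal coupling $\kappa$ between the orientation and the pions, and we derive it from the quark Hamiltonian at $T=0$. It replaces Eq.~(\ref{eq:M0}) by
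\begin{equation}
M\sim\Delta\exp\Big[-\frac{2\pi}{3}\sqrt{C_0C_3}\Big(1-\frac{2\lambda}{3}\Big)\Big]
\label{eq:result}
\end{equation}
for $\lambda<1$, where
\begin{equation}
\lambda=\frac{\kappa^2}{24F^2v},\qquad v=\sqrt{C_3/C_0},
\label{eq:lambda}
\end{equation}
and $F^2$ is the pion stiffness. Both $\kappa$ and $F$ are of order $\mu$. The ratio $M/M_0$ is therefore exponentially large in $\mu^2/\Delta^2$.

The coupling $\kappa$ is an axial current flowing along the vortex. A flavor-singlet current on superfluid vortices was found by Son and Zhitnitsky \cite{SZ}, and related currents occur in Weyl superconductors \cite{SL,Weyl}. The singlet current does not involve the orientation. The octet current needed here vanishes for unpaired quarks and arises only through color-flavor locking.

Section~\ref{sec:H} reviews the quark Hamiltonian and the chiral Lagrangian. In Sec.~\ref{sec:NA}, we construct the world-sheet theory and compute $\kappa$. In Sec.~\ref{sec:monopole}, we solve the renormalization group equations and obtain the monopole mass. Section~\ref{sec:conclusion} contains our conclusions and the remaining problems.

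\section{Quark Hamiltonian and chiral Lagrangian}
\label{sec:H}
We consider massless three-flavor QCD at $T=0$ and $\Delta\ll\mu$, without electromagnetism. We use the usual mean-field Hamiltonian with a Lorentz-scalar gap \cite{YIN,Nishida}. For right-handed quarks in a diagonal background, its density is
\begin{align}
&q_{ai}^\dagger\big[\boldsymbol\sigma\cdot(-i\nabla-{\bf A}_a)-\mu\big]q_{ai}\nonumber\\
&\quad+\tfrac12\big(\Delta_k\,\epsilon_{kab}\epsilon_{kij}\,q_{ai}^\dagger\, i\sigma_2\,q_{bj}^*+{\rm h.c.}\big).
\label{eq:H}
\end{align}
Here $a,b$ are colors, $i,j$ are flavors, and the gauge coupling is absorbed in ${\bf A}$. The left-handed sector is the parity image of this one.

The pion field is a traceless Hermitian matrix $\Pi$, which acts on flavor as $q_{R,L}\to e^{\pm i\Pi}q_{R,L}$. Its quadratic Euclidean action is \cite{SS}
\begin{align}
S_\pi&=F^2\int d\tau\, d^3x\ \tr\big[(\nabla\Pi)^2+3(\p_\tau\Pi)^2\big],\nonumber\\
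F^2&=\frac{f_\pi^2}{3}=\frac{21-8\ln2}{108\pi^2}\,\mu^2 .
\label{eq:pion}
\end{align}

We will need two properties of quarks near the Fermi surface. The first concerns their helicity. Let $\xi,\xi'$ be positive-helicity spinors with momenta ${\bf p}\mp{\bf l}/2$, where $l\ll\mu$. The Gordon identity gives
\begin{equation}
\xi'^\dagger\boldsymbol\sigma\xi=\xi'^\dagger\xi\,\Big[\hat{\bf p}+\frac{i\hat{\bf p}\times{\bf l}}{2p}+O(l^2/\mu^2)\Big].
\end{equation}
Around a fermion loop, the overlaps $\xi'^\dagger\xi$ multiply to $1+O(l^2/\mu^2)$. Virtual antiquarks give the term $[{\bf A}^2-(\hat{\bf p}\cdot{\bf A})^2]/2\mu$, which does not depend on helicity. To first order in gradients, helicity therefore enters the loop only through the magnetic moment \cite{SY},
\begin{equation}
{\bf A}\to{\bf A}+\frac{{\bf B}}{2\mu},\qquad {\bf B}=\nabla\times{\bf A}.
\label{eq:moment}
\end{equation}

The second concerns the spectrum. At leading order, a quasiparticle moves along a straight line with arc length $s$. After $\hat{\bf p}\cdot{\bf A}$ is gauged away on this line, a particle and a hole paired by a gap $W(s)$ have the Andreev Hamiltonian
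\begin{equation}
\HH_0=\begin{pmatrix}-i\p_s&W\\ \bar W&i\p_s\end{pmatrix},\qquad
\tfrac12\{\HH_0,\tau_1\}={\rm Re}\,W ,
\label{eq:andreev}
\end{equation}
where $\tau_i$ are Pauli matrices in particle-hole space. The second relation shows that $|E|\ge\inf{\rm Re}\,W$.

\section{Non-Abelian vortices}
\label{sec:NA}

\subsection{Vortex background and quark spectrum}
\label{sec:spectrum}
A vortex along the $z$ axis has \cite{BDM}
\begin{align}
&\Delta_1=\Delta f(r)e^{i\theta},\qquad \Delta_2=\Delta_3=\Delta g(r),\nonumber\\
&A_\theta={\rm diag}(-2,1,1)A_c,\qquad A_c=\frac{1-h(r)}{3r},
\end{align}
with $f,g\to1$ at infinity and $f(0)=0$. The self-consistent profiles at $T=0$ are not available in closed form. We assume that they are smooth on the scale $1/\mu$, and that
\begin{enumerate}
\item[(i)] $h$ decreases from $1$ to $0$, so that the field $B_c=(rA_c)'/r$ is nonnegative;
\item[(ii)] $\epsilon\equiv\sup f/\inf g\le1.03$.
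\end{enumerate}
Condition (ii) says that the gaps without winding are not depleted below the one that winds, with a tolerance of $3\%$. The total flux of $B_c$ is $2\pi/3$.

The vortex preserves $\SU(2)\times\U(1)\subset\SU(3)_{C+F}$, and the nine quarks split into blocks \cite{YIN}:
\begin{itemize}
\item A triplet, spanned by $q_{23}$, $q_{32}$, and $q_{22}-q_{33}$. It consists of three decoupled Weyl fermions with Majorana gap $\Delta_1$.
\item Two doublet blocks, $(q_{12},q_{21})$ and $(q_{13},q_{31})$, each paired by $\Delta_2$.
\item A singlet block, $q_1\equiv q_{11}$ and $q_s\equiv(q_{22}+q_{33})/\sqrt2$, with the gap matrix
\begin{equation}
\begin{pmatrix}0&\sqrt2\Delta_2\\ \sqrt2\Delta_2&\Delta_1\end{pmatrix}.
\end{equation}
\end{itemize}

By (i), the gauge-invariant phase of $\Delta_2$ varies by at most $\pi/3$ along any straight line. We can thus choose $|\arg W|\le\pi/6$, and Eq.~(\ref{eq:andreev}) shows that the doublets are gapped.

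For the singlet block, denote the particle and hole amplitudes by $u$ and $w$, and group them into $\psi_A=(u_1,w_s)$ and $\psi_B=(u_s,w_1)$. The Andreev Hamiltonian is
\begin{equation}
\HH=\HH_0\oplus\HH_0+\big(V|u_s\rangle\langle w_s|+{\rm h.c.}\big),
\label{eq:singletH}
\end{equation}
with $|W|=\sqrt2\Delta g$ and $|V|=\Delta f$. Define
\begin{equation}
m=\sqrt{3/2}\,\Delta\inf g,\qquad V_0=\Delta\sup f=\sqrt{2/3}\,\epsilon m.
\end{equation}
Then ${\rm Re}\,W\ge m$, and $|E|\ge m-V_0>0$ by (ii). This block is also gapped.

The triplet has a Majorana zero mode \cite{YIN,index} and a tower of Caroli-de Gennes-Matricon levels \cite{CdGM}. We need to know where these cross zero. Write $p_z=\mu\cos\vartheta$ and $p_\perp=\mu\sin\vartheta$. On a line with impact parameter $b\ne0$, the phase of $\Delta_1$ varies by less than $\pi$, so levels approach zero only at small $b$. There the phase differs from $\pm\pi/2$ by $b\,(1/r+2\int_0^rA_c\,dr'/r')$. First-order perturbation theory gives $E=-\omega_0p_\perp b$, with
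\begin{equation}
\omega_0=\frac{\langle|\Delta_1|/r\rangle}{p_\perp}+\frac{\langle A_c/r\rangle}{\mu}.
\end{equation}
The average over $r$ has the weight $\exp(-2\int_0^r|\Delta_1|dr'/\sin\vartheta)$, which is the density of the zero mode at $b=0$.

The spin shifts the orbital angular momentum to $p_\perp b=j-\frac12\cos\vartheta$ with integer $j$ (compare \cite{Hosur}). Equation (\ref{eq:moment}) adds the energy $-\cos\vartheta\langle B_c\rangle/2\mu$. Integration by parts gives $\sin\vartheta\langle A_c'\rangle=2\langle|\Delta_1|A_c\rangle$, and hence
\begin{equation}
E_j=-j\omega_0+\frac{\cos\vartheta}{2p_\perp}\Big\langle|\Delta_1|\frac{1+2h}{3r}\Big\rangle .
\label{eq:levels}
\end{equation}
The second term has the sign of $p_z$, and its magnitude is at most $\omega_0/2$. The only zero is therefore at $j=p_z=0$, and it has nonzero slope.\footnote{Equation (\ref{eq:levels}) fails in small caps around the poles of the Fermi sphere. These do not affect our result. The full Bogoliubov-de Gennes operator obeys $\frac12\{\tau_3\sigma_z,\HH_{\rm BdG}\}=p_z-\mu\sigma_z$, so a state carries the current $(p_z-E\,dE/dp_z)/\mu$. An extra occupied pocket $p_1<p_z<p_2$ inside a cap would add $(p_2^2-p_1^2)/4\pi\mu\ll\mu$.}

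\subsection{Effective world-sheet theory with pions}
We describe the orientation by $n=\phi\phi^\dagger-\frac13$ with $\phi^\dagger\phi=1$. The background above has $\phi=(1,0,0)^T$. In world-sheet power counting, $n$ has dimension zero and the bulk field $\Pi$ has dimension one. Chiral symmetry requires $\Pi$ to appear with a derivative. The vortex preserves rotations about its axis and the reflection $z\to-z$, under which $\Pi\to-\Pi$ and $n\to n$.

These symmetries allow one relevant operator, $i\phi^\dagger\p_t\phi$. It would make the dispersion quadratic and prevent the formation of a gap \cite{NUV}. Its coefficient is the unbroken $\U(1)$ charge per unit length, and only the doublets carry this charge. They remain gapped when we continuously remove the flux and set $g\to1$. No charge flows in from infinity during this process, because the bulk has no Hall conductivity. The coefficient therefore vanishes at $T=0$.

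Among the marginal operators, the reflection forbids $\tr(\p_\tau n\,\p_zn)$ and $\tr(n\,\p_\tau\Pi)$. It restricts the topological angle to $0$ or $\pi$, which does not affect the perturbative running. The remaining terms are
\begin{align}
S=S_\pi+\int d\tau dz\,\Big[&\frac{C_0}{2}\tr(\p_\tau n)^2+\frac{C_3}{2}\tr(\p_zn)^2\nonumber\\
&+\kappa\,\tr(n\,\p_z\Pi)\Big],
\label{eq:S}
\end{align}
with $\Pi$ evaluated on the vortex. The normalization of $C_{0,3}$ is that of \cite{ENY}. The last term is absent from the world-sheet theories of \cite{ENN,CN,ENY,GSY}.

The leading quasiclassical action is $\mu^2$ times a functional whose only scale is $\Delta$, and the orientation matters only in the core. Hence $C_{0,3}\sim\mu^2/\Delta^2$ also at $T=0$. We treat them as positive input parameters, and define
\begin{equation}
\beta=\sqrt{C_0C_3}\gg1 .
\end{equation}

The other light fields do not enter the one-loop equations below. The phonon, the $\eta'$, and the translational modes are flavor singlets, so they couple to $n$ only through irrelevant operators. The Majorana modes also couple to $n$ \cite{CCN}. Their bilinears are neutral under the unbroken $\U(1)$, while $\p n$ is charged. Their only marginal coupling to $n$ is thus through the composite $\SU(2)$ connection, and it does not renormalize $C_{0,3}$ at one loop.

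\subsection{Octet axial current on a vortex}
To find $\kappa$, we take $\Pi=z\,{\rm diag}(2k,-k,-k)$, for which Eq.~(\ref{eq:S}) gives the energy $2k\kappa$ per unit length. Microscopically, each right-handed species $I$ acquires a momentum $k_I$. This is $2k$ for the first flavor and $-k$ for the other two. The two chiralities contribute equally, so
\begin{equation}
k\kappa=\sum_Ik_I\,\delta J_I .
\label{eq:match}
\end{equation}
Here $\delta J_I$ is the current of species $I$ along the vortex, minus that of unpaired quarks in the same gauge field. The unpaired current does not depend on flavor and drops out of the sum.

It is convenient to remove the long-range superflow. We add an auxiliary Abelian flux $\pi/3$, felt equally by all quarks and spread over $R<r<2R$, with $R\to\infty$. This region is gapped and locally $\SU(3)_{C+F}$ symmetric, so the octet current is unchanged. The bound on the phase of $\Delta_2$ also continues to hold. Color 1 now sees the total flux $-\pi$, and colors 2 and 3 see $+\pi$.

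We first give all fields of one block a common momentum $k$, which multiplies its gaps by $e^{2ikz}$. Let $\mathcal E(\mu,k)$ be its thermodynamic potential per unit length, relative to the unpaired state. Let $Q$ be its quark number per unit length and $J$ its current. Then
\begin{equation}
\p_k\mathcal E=J-J_n,\qquad \p_\mu\mathcal E=-(Q-Q_n),
\label{eq:thermo}
\end{equation}
where $n$ labels the unpaired state. The term linear in $k$ is ultraviolet finite, since no parity-odd counterterm of dimension four contains the gap. The unpaired state does not depend on $k$. It carries the current \cite{MZ}
\begin{equation}
J_n=\frac{\mu\varphi}{4\pi^2},
\end{equation}
where $\varphi$ is the sum of the fluxes seen by the fields of the block.

In real time the gap has the phase $e^{-2i(\mu t-kz)}$, and the rest of the background is invariant under boosts along $z$. To first order in $k$, the problem is thus the one at $k=0$, boosted with velocity $k/\mu$. The boost shifts quasiparticle energies by $kp_z/\mu$. By Sec.~\ref{sec:spectrum}, this changes none of their signs when $k$ is small. The boost therefore maps the ground state to the ground state, which has two consequences.

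First, the pair amplitude and the transverse current are boost invariant. They are the derivatives of $\mathcal E$ with respect to the gap and the gauge field. Hence $\p_k\mathcal E$ at $k=0$ is unchanged by small deformations of the profiles, including a change of their overall scale. Dimensional analysis then gives $\p_\mu J=J/\mu$.

Second, $(Q,J)$ transforms as a vector, so $\p_kQ=J/\mu$. Equality of the mixed derivatives in Eq.~(\ref{eq:thermo}) now reads $\p_\mu(J-J_n)=-J/\mu$. Together these relations give $J=J_n/2$, that is,
\begin{equation}
\sum_{I\in{\rm block}}\delta J_I=-\frac{\mu\varphi}{8\pi^2}.
\label{eq:block}
\end{equation}

Each member of the triplet has $\varphi=\pi$, and so\footnote{The level structure provides a check. The magnetic moment (\ref{eq:moment}) and the full superfluid stiffness $\mu^2/6\pi^2$ give $-\mu/12\pi$. The spectral asymmetry of the discrete levels adds $-\frac14\int\frac{dp_z}{2\pi}\cos\vartheta\,({\rm sgn}\cos\vartheta-\cos\vartheta)=-\mu/24\pi$. The sum is $-\mu/8\pi$.}
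\begin{equation}
\delta J_{\rm triplet}=-\frac{\mu}{8\pi}.
\end{equation}
A doublet block has $\varphi=0$, so its two currents sum to zero. They are also equal, because opposite momenta for the two fields leave the pairing term invariant. The doublets thus do not contribute.

The singlet block also has $\varphi=0$, so $\delta J_1=-\delta J_s$. The difference of these currents depends on the profile. Since the block is gapped, we can expand in gradients. Without the magnetic moment, the symmetry $z\to-z$ would make the currents vanish. The leading term is therefore the cross term between $A_z^I=-k_I$ and the shift $B_I/2\mu$ in Eq.~(\ref{eq:moment}).

Let $\varrho_I({\bf x},\hat{\bf p})$ be the local supercurrent of species $I$, on a line of direction $\hat{\bf p}$, induced by a uniform potential $A_z^1=-A_z^s$. We normalize it so that equal potentials would give $\varrho_I=1$. Then
\begin{equation}
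\delta J_1-\delta J_s=-\frac{\mu}{4\pi^2}\sum_I\int d^2x\,B_I\int\frac{d\Omega}{4\pi}\,\hat p_z^2\varrho_I .
\end{equation}
The auxiliary flux does not contribute, because $\varrho_1+\varrho_s=0$ in the homogeneous region. Inserting $B_1=-2B_c$ and $B_s=B_c$, we obtain
\begin{equation}
\delta J_1=-\delta J_s=\frac{\mu y}{4\pi},\qquad y=\frac19\,\overline{(2\varrho_1-\varrho_s)}.
\label{eq:y}
\end{equation}
The bar is the normalized average with the nonnegative weight $B_c\hat p_z^2$.

The triplet contributes $3\mu k/8\pi$ to Eq.~(\ref{eq:match}), and the singlet block contributes $3\mu ky/4\pi$. To leading order in $\Delta/\mu$, we conclude that
\begin{equation}
\kappa=\frac{3\mu}{8\pi}(1+2y).
\label{eq:kappa}
\end{equation}

We can estimate $y$ by replacing the response with its homogeneous value, $\varrho_1=-\varrho_s=x$. The same number enters the pion stiffness. The triplet, doublets, and singlet block have energy densities $\frac32$, $\frac12$, and $\frac14+\frac94x$ in units of $\mu^2k^2/6\pi^2$. Adding both chiralities gives $F^2=(1+x)\mu^2/8\pi^2$. Comparison with Eq.~(\ref{eq:pion}) yields
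\begin{equation}
y\simeq\frac x3=\frac{15-16\ln2}{81}\simeq0.048 .
\label{eq:London}
\end{equation}
This local approximation is not controlled. We therefore derive a bound that does not use it.

\subsection{Bound on the singlet contribution}
We show that
\begin{equation}
|y|\le\frac{14}{45}\,\frac{\epsilon^2}{(1-\epsilon^2/6)^2}.
\label{eq:bound}
\end{equation}
The right-hand side is below $1/2$ under condition (ii), so the singlet block cannot cancel the triplet.

In Eq.~(\ref{eq:singletH}), the opposite potentials act as $\varepsilon\tau_3$ on $\psi_A$ and as $-\varepsilon\tau_3$ on $\psi_B$, with $\varepsilon=-\hat p_zA_z^1$. The response $\varrho_I$ is $\pi/\varepsilon$ times the change of the densities of $u_I$ and $w_I$, relative to the unpaired state. Consider one component $c$. A phase $e^{\pm i\varepsilon s}$ common to all components removes the perturbation from the pair containing $c$ and doubles it on the other pair. Let $P$ project on that other pair, and let $G=(i\omega-\HH)^{-1}$. Then
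\begin{equation}
\varrho_I(s)=\sum_{c=u_I,w_I}\mp\int d\omega\,\langle s,c|G\tau_3PG|s,c\rangle ,
\end{equation}
with the upper sign for $c$ in $\psi_A$. The Schwarz inequality and $G(\omega)^\dagger=G(-\omega)$ give
\begin{equation}
|\varrho_I|\le\sum_{c=u_I,w_I}\int d\omega\,\big\|PG|s,c\rangle\big\|^2 .
\label{eq:schwarz}
\end{equation}

We next express this through $G_0=(i\omega-\HH_0)^{-1}$. Its norm is at most $1/\Omega$, where $\Omega=\sqrt{\omega^2+m^2}$. If $(u,w)=G_0(\eta,0)$, Eq.~(\ref{eq:andreev}) implies
\begin{equation}
m(\|u\|^2+\|w\|^2)\le\|w\|\,\|\eta\| .
\end{equation}
Hence $\|u\|\le\|\eta\|/2m$. Both diagonal entries of $G_0$ thus have norm at most $1/2m$.

For a source in $\psi_A$, we have $\psi_B=G_0(Vw_s,0)$ and $w_s=w_s^{(0)}+(G_0)_{ww}\bar Vu_s$, where $w_s^{(0)}$ is the solution at $V=0$. The feedback on $w_s$ has norm at most $V_0^2/4m^2=\epsilon^2/6$. Therefore
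\begin{equation}
\big\|PG|s,c\rangle\big\|^2\le\frac{V_0^2\,\|w_s^{(0)}\|^2}{\Omega^2(1-\epsilon^2/6)^2}.
\label{eq:feedback}
\end{equation}
For a source in $\psi_B$, the same holds with $u_s^{(0)}$ in place of $w_s^{(0)}$.

It remains to bound the point-source solutions of $\HH_0$. Take $\omega>0$; the other sign follows by reflection and complex conjugation. A solution of $\HH_0\psi=i\omega\psi$ obeys
\begin{equation}
(|u|^2-|w|^2)'=-2\omega|\psi|^2,\qquad (\bar uw)'=i\bar W|\psi|^2 .
\end{equation}
Normalize the solution that decays to the right of $s$ by $u(s)=1$, and the one that decays to the left by $w(s)=1$. Let $L_\pm$ be their squared norms on these half lines. Let $W_\pm$ be the averages of $W$ with weight $|\psi|^2$, and set $\Omega_\pm=\sqrt{\omega^2+|W_\pm|^2}$. Integrating the two identities gives
\begin{equation}
w(s)=-i\bar W_+L_+,\qquad u(s)=-iW_-L_-
\end{equation}
for the right and left solutions, with $L_\pm=1/(\omega+\Omega_\pm)$. It also shows that $|w|\le|u|$ on the right and $|u|\le|w|$ on the left.

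A unit source in $u$ produces a jump of modulus one in $u$ and leaves $w$ continuous. Matching gives the squared norms
\begin{equation}
\frac{\Omega_-+\omega}{2D}\ \ ({\rm right}),\qquad \frac{\Omega_+-\omega}{2D}\ \ ({\rm left}),
\end{equation}
where $D=\Omega_+\Omega_-+\omega^2+{\rm Re}\,\bar W_+W_-$. For a source in $w$, we interchange right with left and $+$ with $-$. In both cases the total is $X=(\Omega_++\Omega_-)/2D$.

Let $X_{uw}$ be the squared norm of the $w$ component for a source in $u$, and similarly for the other labels. It receives at most half of the right norm and at most all of the left norm. The corresponding statement holds for $X_{wu}$, so $X_{uw}+X_{wu}\le\frac32X$. The combination required by Eqs.~(\ref{eq:y}), (\ref{eq:schwarz}), and (\ref{eq:feedback}) is then
\begin{equation}
2(X_{uw}+X_{wu})+X_{uu}+X_{ww}\le\tfrac72X .
\end{equation}

The averages $W_\pm$ lie in the convex set ${\rm Re}\,W\ge m$, $|\arg W|\le\pi/6$. Hence $\Omega_\pm\ge\Omega$ and ${\rm Re}\,\bar W_+W_-\ge\frac23m^2$. With this lower bound inserted in $D$, the ratio $X$ decreases with $\Omega_\pm$, and
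\begin{equation}
X\le\frac{\Omega}{2\omega^2+\frac53m^2}\le\frac{3}{5\Omega}.
\end{equation}
Since $\int d\omega/\Omega^3=2/m^2$, we arrive at
\begin{equation}
|y|\le\frac19\cdot\frac72\cdot\frac35\cdot\frac{2V_0^2}{m^2(1-\epsilon^2/6)^2},
\end{equation}
which is Eq.~(\ref{eq:bound}).

In summary, every profile satisfying (i) and (ii) has $0<\kappa<3\mu/4\pi$.

\section{Confined monopoles}
\label{sec:monopole}

\subsection{Running of the world-sheet couplings}
We lower the cutoff of Eq.~(\ref{eq:S}) to $\Delta e^{-\ell}$. Couplings written without an argument denote their initial values. There are two sources of logarithms.

The first is the usual fluctuation of the orientation. At one loop it gives $d\beta(\ell)/d\ell=-3/2\pi$ and leaves the velocity unchanged \cite{Polyakov,DLD}. It also renormalizes $\kappa$. To see this, write $\phi=U(\sqrt{1-|\chi|^2},\chi_1,\chi_2)^T$, with $U$ slow and $\chi$ fast. In one momentum shell, $\langle\chi_a\bar\chi_b\rangle=\delta_{ab}\,d\ell/2\pi\beta(\ell)$, and therefore
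\begin{equation}
\langle n\rangle=\Big(1-\frac{3\,d\ell}{2\pi\beta(\ell)}\Big)n_{\rm slow}.
\end{equation}
Thus $C_0$, $C_3$, and $\kappa$ are all reduced by the same factor.

The second source is pion exchange. The vortex has codimension two, so this produces a logarithm already at tree level, as for brane couplings \cite{GW}. Integrating out a shell of transverse pion momenta gives
\begin{equation}
\delta S=-\frac{\kappa(\ell)^2}{4F^2}\int_{\rm shell}\frac{d^2p_\perp}{(2\pi)^2p_\perp^2}\int d\tau dz\,\tr(\p_zn)^2 .
\end{equation}
The momentum integral equals $d\ell/2\pi$. This term lowers $C_3$ and does not change $C_0$. Combining the two effects, we have
\begin{align}
\frac{d\ln C_0(\ell)}{d\ell}&=\frac{d\ln\kappa(\ell)}{d\ell}=-\frac{3}{2\pi\beta(\ell)},\nonumber\\
\frac{dC_3(\ell)}{d\ell}&=-\frac{3C_3(\ell)}{2\pi\beta(\ell)}-\frac{\kappa(\ell)^2}{4\pi F^2}.
\label{eq:RG}
\end{align}
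Both terms in the second line are initially of order one. Higher loops, including those with pion lines, have relative size $1/\beta(\ell)$ or $\kappa(\ell)^2/F^2C_3(\ell)$. Pion self-interactions and the coupling of two pions to the core are suppressed by powers of the cutoff.

To solve Eq.~(\ref{eq:RG}), set
\begin{equation}
C_0(\ell)=ZC_0,\quad\kappa(\ell)=Z\kappa,\quad C_3(\ell)=Z\nu^2C_3 .
\end{equation}
The running velocity is $\nu v$, and $\beta(\ell)=Z\nu\beta$. The equations become
\begin{equation}
\frac{dZ}{d\ell}=-\frac{3}{2\pi\beta\nu},\qquad
\frac{d\nu}{d\ell}=-\frac{\kappa^2Z}{8\pi F^2C_3\nu}.
\end{equation}
Their ratio is $d\nu/dZ=2\lambda Z$, with $\lambda$ as in Eq.~(\ref{eq:lambda}). Starting from $Z=\nu=1$, we obtain
\begin{align}
\nu&=1-\lambda(1-Z^2),\label{eq:nu}\\
\ell&=\frac{2\pi\beta}{3}\Big[(1-\lambda)(1-Z)+\frac\lambda3(1-Z^3)\Big].\label{eq:ell}
\end{align}

\subsection{Monopole mesons in the chiral limit}
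For $\lambda<1$, the velocity stays positive. The theory becomes strongly coupled when $\beta(\ell)\sim1$, that is, at $Z\sim1/\beta$. Equations (\ref{eq:nu}) and (\ref{eq:ell}) give the scale and the velocity at this point:
\begin{align}
\ln\frac\Delta M&=\frac{2\pi\beta}{3}\Big(1-\frac{2\lambda}{3}\Big)+O(\ln\beta),\label{eq:mass}\\
v_{\rm IR}&=(1-\lambda)\,v .
\end{align}
The error comes from the omitted terms, which sum to order $\int d\ell/\beta(\ell)$. This establishes Eq.~(\ref{eq:result}). No expansion in the number of colors was used. For $\kappa=0$ we recover Eq.~(\ref{eq:M0}).

At the scale $M$, the dimensionless pion coupling has fallen to
\begin{equation}
\frac{Z^2\kappa^2}{F^2}\sim\frac1{\beta^2}\sim\Big(\frac\Delta\mu\Big)^4 .
\label{eq:decouple}
\end{equation}
The pions thus shift the scale by an exponentially large factor and then decouple. What remains is the $\CP$ model with the single scale $M$.

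We take the strong-coupling properties of this model from the literature. At vanishing topological angle, the large-$N$ solution has a mass gap, and its spectrum consists of confined kink-antikink pairs \cite{DLD,Witten}. Simulations support the same phase structure for $N=3$ \cite{lattice}. With the identification of kinks as monopoles \cite{ENY,GSY}, the monopole mesons therefore persist in massless QCD, with masses of order $M$.

The octet mesons are stable in the isolated model \cite{GSY}. Here a meson moving with momentum of order $M$ can decay by emitting a bulk pion, whenever this is kinematically allowed. By Eq.~(\ref{eq:decouple}), its relative width is only of order $(\Delta/\mu)^4$.

For $\lambda>1$ the outcome is different. The stiffness $C_3(\ell)$ reaches zero at $Z=\sqrt{1-1/\lambda}$, while $C_0(\ell)$ is still large. Near the corresponding wave number $k_*$, a static modulation costs an energy proportional to $k^2\ln(k/k_*)$. This is negative for $k<k_*$, so the uniform orientation becomes unstable before the gap can form.

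Equations (\ref{eq:pion}), (\ref{eq:kappa}), and (\ref{eq:bound}) give
\begin{equation}
\lambda=\frac{81\,(1+2y)^2}{128\,(21-8\ln2)\,v},\qquad 0<\lambda<\frac1{6v}.
\label{eq:lambdavalue}
\end{equation}
The case $\lambda<1$ is thus guaranteed if $v\ge1/6$. We have not computed $v$ at $T=0$. In the GL theory it is $1/\sqrt3$ \cite{GSY}, well above this threshold. With that value and Eq.~(\ref{eq:London}), we estimate
\begin{equation}
\lambda\simeq0.085,\qquad \frac{M}{M_0}\sim e^{4\pi\lambda\beta/9}\simeq e^{0.12\,\beta}.
\end{equation}

\subsection{Degenerate light quarks}
A small common quark mass preserves the vector flavor symmetry and gives the pions a mass $m_\pi$. Suppose that $\lambda<1$ and $M\ll m_\pi\ll\Delta$. The pion term in Eq.~(\ref{eq:RG}) then switches off at $\ell_\pi=\ln(\Delta/m_\pi)$, where $Z$ and $\nu$ take values $Z_\pi$ and $\nu_\pi$ fixed by Eqs.~(\ref{eq:nu}) and (\ref{eq:ell}). The remaining flow is that of the isolated model, and it takes $2\pi\beta Z_\pi\nu_\pi/3$ further units of $\ell$. Adding the two stages gives, to the accuracy of Eq.~(\ref{eq:mass}),
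\begin{equation}
\ln\frac\Delta M=\frac{2\pi\beta}{3}\Big[1-\frac{2\lambda}{3}(1-Z_\pi^3)\Big].
\end{equation}
This interpolates between Eqs.~(\ref{eq:M0}) and (\ref{eq:result}). At fixed $C_{0,3}$, its derivative is
\begin{equation}
\frac{d\ln M}{d\ln m_\pi}=-\frac{2\lambda Z_\pi^2}{1-\lambda+\lambda Z_\pi^2}.
\end{equation}
For $1\ll\ell_\pi\ll\beta$ we have $Z_\pi\simeq1$, and the monopole mass follows the power law
\begin{equation}
M\propto m_\pi^{-2\lambda}.
\end{equation}
The pions therefore affect the monopole mass even when they are much heavier than the monopoles.

\section{Conclusion and outlook}
\label{sec:conclusion}
We have constructed the world-sheet theory of a non-Abelian vortex at $T=0$, including the bulk pions. The vortex carries the octet axial current (\ref{eq:kappa}). Its triplet part is independent of the profile, and the remainder is too small to cancel it. The resulting pion exchange contributes to the running at the same order as asymptotic freedom. It multiplies the exponent of the monopole mass by $1-2\lambda/3$, slows the mesons by the factor $1-\lambda$, and gives them a small width.

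Equation (\ref{eq:result}) follows from the symmetries and the one-loop flow of the effective theory. The formula for $\kappa$ and the bounds on $\lambda$ rely on the mean-field Hamiltonian and on conditions (i) and (ii). The value $\lambda\simeq0.085$ is an estimate. Several problems remain.
\begin{enumerate}
\item A self-consistent vortex solution at $T=0$ is needed to test (i), (ii), and $v\ge1/6$. It would also fix $y$ and the numerical coefficients of $C_{0,3}$, which we have not computed.
\item As in \cite{ENY}, our description of the mesons assumes a vanishing topological angle and neglects the Majorana modes at the scale $M$. Bulk instantons can give these modes a mass far above $M$, and its sign may decide between the angles $0$ and $\pi$. This would affect the confinement of the kinks along the vortex, but not Eq.~(\ref{eq:mass}).
\item A realistic strange quark mass lifts the $\CP$ degeneracy \cite{ENY10}, and our results do not cover that case. In a rotating sample with light pions, the coupling $\kappa$ also produces a long-range force between the orientations of different vortices. Its effect on the monopoles remains to be studied.
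\end{enumerate}

\end{document}
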